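# Zero-cycles on anticanonical divisors and Chow rings of Calabi–Yau threefolds in Fano fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth anticanonical divisor in an arbitrary smooth Fano fourfold, or a crepant resolution of a singular one. We prove that $X$ carries a canonical zero-cycle in the sense of Beauville and Voisin: intersections of divisors with curves, points on rational curves and the top Chern class are all proportional modulo rational equivalence. This follows from a criterion valid in every dimension, which also applies to crepant resolutions of Calabi–Yau hypersurfaces in projective space. The proof obtains a relation among zero-cycles from rational curves of all degrees in the ambient variety, and conjugates it by the Galois group of the quantum differential equation.

## 0. Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge2$ with a non-zero holomorphic $n$-form. By the theorems of Mumford and Roitman, $\mathrm{CH}_0(X)$ is infinite dimensional. When $X$ is Calabi–Yau, the zero-cycles obtained by intersecting subvarieties are nevertheless expected to span a single line in this group. The model is the following result.

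**Theorem 0.1 (Beauville, Voisin [BV]).** *On a projective K3 surface $S$, all points on rational curves have the same class $o_S$. The intersection of any two divisors is a multiple of $o_S$, and $c_2(S)=24\,o_S$.*

From now on Chow groups have rational coefficients. We say that $X$ has the *Beauville–Voisin property* if there is a class $o_X\in \mathrm{CH}_0(X)$ of degree one such that
$$\mathrm{CH}^p(X)\cdot \mathrm{CH}^{n-p}(X)=\mathbf Q\,o_X\quad(0<p<n),\qquad c_n(X)\in\mathbf Q\,o_X .$$
Every point on a rational curve then has class $o_X$, as one sees by intersecting the curve with an ample divisor.

In higher dimension, the first general results came from decompositions of the small diagonal.

**Theorem 0.2 (Voisin [Vo2] for hypersurfaces, Fu [Fu]).** *A general Calabi–Yau complete intersection in a projective space has the Beauville–Voisin property.*

**Theorem 0.3 (Bazhov [Ba]).** *Let $X$ be a general anticanonical divisor in a rational homogeneous variety of dimension $n+1$. Then $c_n(X)$ and all intersections of $n$ divisors are proportional in $\mathrm{CH}_0(X)$.*

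We also refer to [Xu] for further work on complete intersections, and to [LV] for examples built from elliptic curves. Fu asked how far the phenomenon extends [Fu, §1.4].

The proofs of Theorems 0.2 and 0.3 use explicit computations with lines in an ambient variety whose Chow groups are trivial. Bazhov suggested that his method might extend to Fano manifolds whose group $\mathrm{CH}_1$ injects into cohomology. That condition already fails for the product of a cubic threefold with $\mathbf P^1$. Our main theorem requires no condition on the ambient Fano fourfold, and allows the divisor to be singular.

Call $X$ an *anticanonical model* in a Fano manifold $P$ if it is a projective resolution of a divisor $X_0\in|-K_P|$ with canonical singularities, and $X\to X_0$ is an isomorphism over the smooth locus. Smooth anticanonical divisors and projective crepant resolutions are examples.

**Theorem 0.4 (= Theorem 2.5).** *Every anticanonical model $X$ in every smooth Fano fourfold has the Beauville–Voisin property.*

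Fano fourfolds are not classified, but each of them contains such a divisor $X_0$ [Ka, HV]. The theorem covers the Calabi–Yau threefolds cut out by ample divisors in a Fano manifold of any dimension, provided that omitting one equation gives a smooth fourfold. It also covers every projective crepant resolution of a quintic. No generality is assumed, and the divisors and curves on $X$ need not come from $P$.

Theorem 0.4 is deduced from a criterion in arbitrary dimension. Let $P$ be a Fano manifold of dimension $n+1$, and measure degrees of curves by $-K_P$. Let $K_d\in \mathrm{CH}^*(P\times P)$ be the degree $d$ part of quantum multiplication by $-K_P$. Let
$$\widehat G(s)=1+\sum_{d\ge2}d!\,\langle\psi^{d-2}\mathrm{pt}\rangle_{0,1,d}\;s^d$$
be the regularized quantum period. Consider two conditions on $P$.

* **(F)** The correspondences $K_d$ generate a finite dimensional algebra under composition.
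* **(M)** The series $\widehat G$ satisfies a linear differential equation over $\mathbf C(s)$, and its equation of minimal order has a solution in $\mathbf C[[s]][\log s]$ of degree $n$ in $\log s$.

**Theorem 0.5 (= Theorem 1.4).** *If $n\ge2$ and $P$ satisfies* (F) *and* (M)*, then every anticanonical model in $P$ has the Beauville–Voisin property.*

For complete intersections both conditions are easy to check. This recovers Theorem 0.2 and extends it to resolutions of singular members (Corollary 1.6). We do not prove (F) or (M) for all Fano manifolds of dimension at least five. The case of an arbitrary Calabi–Yau threefold also remains open.

The argument has three steps.

* Localization on the space of parametrized rational curves in $P$ gives an identity of power series with coefficients in $\mathrm{CH}_0(X)$. We remove a diagonal component as Voisin and Fu do for collinear points. The graph space and the hypergeometric factors come from Givental's proof of the mirror theorem [Gi].
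* Under (F), these series satisfy a linear differential equation. We conjugate the identity by its Galois group, set $s=0$, and take the coefficient of $(\log s)^n$. Condition (M) makes the resulting relation non-trivial. It plays the role of the conditions $a_0\ne0$ and $a_1\ne a_0$ in [Fu].
* For fourfolds, we deduce (F) from the decomposition of the diagonal of $P$ and the nilpotence theorem of Voevodsky and Voisin. We deduce (M) from positivity of descendant invariants with two point insertions.

The first two steps occupy §1 and the third occupies §2. We work over $\mathbf C$.

## 1. Anticanonical divisors in Fano manifolds

Let $P$ be a Fano manifold of dimension $m=n+1\ge3$, and put $H=-K_P$. Let $X\to X_0$ be an anticanonical model, let $\sigma$ be an equation of $X_0$, and let $i:X\to P$ be the induced morphism. Put $h=i^*H$.

Since $P$ is rationally connected [Ko], we have $\mathrm{CH}_0(P)=\mathbf Q\,\mathrm{pt}$. The fibres of $X\to X_0$ are rationally chain connected [HM], so we can identify $\mathrm{CH}_0(X)$ with $\mathrm{CH}_0(X_0)$.

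Correspondences are written as operators, and the *degree* of a correspondence is the amount by which it raises codimension. The letter $H$ also denotes multiplication by $H$, so that $i_*i^*=H$. We write $[\eta]_0$ for the component of dimension zero of a cycle $\eta$.

Let $\Delta$ be the diagonal of $X$, and set
$$N=i^*i_*,\qquad N_1=N\times \mathrm{id},\qquad N_2=\mathrm{id}\times N .$$
For every $\eta\in \mathrm{CH}^*(X\times X)$ we have
$$Ni^*=i^*H,\qquad N_1\Delta=N_2\Delta,\qquad [\Delta^*N_1\eta]_0=[\Delta^*N_2\eta]_0. \tag{1}$$
In the second identity both sides equal $(i\times i)^*\Delta_P$. In the third, the two sides are the images of the zero-cycle $[\Delta_P^!\eta]_0$ on $X\times_PX$ under the two projections, and these agree on $X_0$.

### 1.1. A relation among zero-cycles

Let $\overline M_{0,k}(d)$ be the space of genus zero stable maps to $P$ of $H$-degree $d$. Its virtual dimension is $d+m+k-3$.

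The virtual class of $\overline M_{0,3}(d)$ defines a correspondence $\mu_d$ from $P\times P$ to $P$, the degree $d$ part of the quantum product. Thus $K_d=\mu_d(H\times-)$ has degree $1-d$, and $K_0=H$. Put $S_0=\mathrm{id}$ and
$$S_d(z)=(\mathrm{ev}_1,\mathrm{ev}_2)_*\frac{[\overline M_{0,2}(d)]^{\rm vir}}{z-\psi_2}\quad(d>0),\qquad J_d=S_d(1).$$

The axioms of Gromov–Witten theory hold in Chow groups [Be]. The divisor equation and the topological recursion relation give the usual identities
$$(H+dz)S_d=\sum_{k=0}^dS_{d-k}K_k, \tag{2}$$
$$\mathrm{ev}_{3*}\frac{\mathrm{ev}_{12}^*\xi\cap[\overline M_{0,3}(d)]^{\rm vir}}{z-\psi_3}=\frac1z\sum_{k=0}^dS_{d-k}(\mu_k\xi),\qquad \xi\in \mathrm{CH}^*(P\times P). \tag{3}$$

Define $\Theta_{-1}=0$, $\Theta_0=\mathrm{id}_X$ and
$$\Theta_d=i^*\prod_{j=1}^{d-1}(H+jz)\,S_d\,i_*\quad(d>0),\qquad \Xi_d=i^*\prod_{j=1}^{d}(H+jz)\,S_d\quad(d\ge0).$$
Since $K_k(1)=0$ for $k>0$, equation (2) shows that $\Theta_d(1)=\Xi_d(1)$. We denote this class by $I_d$.

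**Proposition 1.1.** *Let $\kappa\in \mathrm{CH}_n(X\times X)$ and $c=\Delta^*\kappa$. There are classes $c'\in \mathrm{CH}_0(X)$ and $b_k\in \mathrm{CH}^{n+2-k}(P)$ with the following property. If*
$$\Psi_d=\Theta_d(c)+\Theta_{d-1}(c')+\sum_{k=2}^d i^*\prod_{j=1}^{d-2}(H+jz)\,S_{d-k}(b_k),$$
*then for every $d\ge0$ we have, in $\mathrm{CH}_0(X)$,*
$$\sum_{d_1+d_2=d}\big[\Delta^*\big(\Theta_{d_1}(z)\times\Theta_{d_2}(-z)\big)\kappa\big]_0=\sum_{d_1+d_2=d}\big[\Psi_{d_1}(z)\cdot I_{d_2}(-z)\big]_0 .$$

The proof uses the following form of localization. Let $T=\mathbf G_m$, with equivariant parameter $z$.

**Lemma 1.2.** *Let $Z$ be a proper Deligne–Mumford stack with projective coarse space and a $T$-action. Let $\zeta\in \mathrm{CH}_k^T(Z)$ with $k>0$, and write its localization as $\sum_j\zeta_jz^{j-k}$, with $\zeta_j\in \mathrm{CH}_j(Z^T)$. Then the image of $\zeta_0$ in $\mathrm{CH}_0(Z)$ is zero.*

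*Proof.* Localization commutes with proper push-forward, so we may pass to the coarse space. Its equivariant Chow group is generated over $\mathbf Q[z]$ by invariant subvarieties [Br, §2.1]. By equivariant resolution, we may therefore assume that $Z$ is a smooth projective variety of dimension $k>0$ and that $\zeta=[Z]$.

Then $\mathrm{CH}^T_*(Z)$ is a free $\mathbf Q[z]$-module [Br, §3.2]. Hence $z^k[Z]=\sum_j\zeta_jz^j$ holds in $\mathrm{CH}^T_*(Z)$ without inverting $z$. Reduce modulo $z$. ∎

*Proof of Proposition 1.1.* The case $d=0$ is trivial, so let $d>0$. Put
$$\xi=(i\times i)_*\kappa,\qquad b_k=\mu_k\xi-K_k(i_*c)\quad(k\ge1).$$
The class $c'$, which does not depend on $d$, will be defined in Step 3.

**Step 1: removing the diagonal.** Let $\mathcal G$ be the space of genus zero stable maps to $P\times\mathbf P^1$ of degree $(d,1)$, with one marked point $x_0$ lying over $0$. Its virtual dimension is $d+m$. The domain of such a map consists of a *main component*, mapping isomorphically to $\mathbf P^1$, and of trees attached to it.

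Let $\mathcal C\to\mathcal G$ be the universal curve, with tautological point $x_1$, and let $f:\mathcal C\to P$ be the universal map. The group $T$ acts through $\mathbf P^1$, with tangent weight $z$ at $0$. Evaluating at the marked points, form
$$M_1=\mathcal G\times_PX,\qquad M_2=\mathcal C\times_{P\times P}(X\times X).$$
Gysin pull-back gives virtual classes $[M_1]$ and $[M_2]$, both of dimension $d+n$. Let $\delta:M_1\to M_2$ be the diagonal embedding, and put
$$\rho=\kappa\cap\big([M_2]-\delta_*[M_1]\big)\in \mathrm{CH}_d^T(M_2).$$

On the universal curve over $M_1$, the equation $\sigma$ pulls back to a section $\sigma'$ of $\mathcal M=f^*H(-x_0)$. Let $R\subset M_2$ be the reduced closed substack where $\sigma'(x_1)=0$.

Outside $R$, we have $x_1=x_0$, and $f^*\sigma$ has a simple zero at this point. So $X_0$ is smooth at $f(x_0)$, and $X=X_0$ there. On this open set the Gysin pull-back at $x_1$ is intersection with the section $x_0$. Therefore $[M_2]=\delta_*[M_1]$ outside $R$, and $\rho$ is the push-forward of a class $\tilde\rho\in \mathrm{CH}_d^T(R)$. We choose such a class.

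**Step 2: forcing the main component into $X_0$.** Let $p:\mathcal C\times_{\mathcal G}M_1\to\mathbf P^1\times M_1$ be the contraction. The bundle $\mathcal M$ has non-negative degree on all components, except possibly one on which it has degree $-1$. Hence $R^1p_*\mathcal M=0$, and $p_*\mathcal M$ is flat over $M_1$ and compatible with base change.

It follows that $p_*\mathcal M$ locally has a free resolution of length one. Since it has rank one, there is a canonical map
$$p_*\mathcal M\longrightarrow\mathcal L:=\det p_*\mathcal M .$$
Let $F$ be the image of $\sigma'$.

Over a point of $M_1$, suppose that the trees are attached at points $t_j\in \mathbf P^1$, and that $\mathcal M$ has total degree $e_j\ge0$ on the $j$-th tree. Then $\mathcal L$ is the restriction of $\mathcal M$ to the main component, twisted by $\sum e_jt_j$. It has degree $d-1$, and $F$ is the section induced by $\sigma'$.

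Over a point of $R$, we claim that $F$ vanishes at the image $t(x_1)\in\mathbf P^1$ of $x_1$. This is clear if $x_1$ lies on the main component, or on a tree with $e_j>0$. Otherwise $x_1$ lies on a tree of $H$-degree one containing $x_0$. There are two possibilities.

* The point $x_0$ lies on a constant component adjacent to the main one. Then $\sigma'$ vanishes identically on that component.
* The tree is irreducible. Then $\sigma'$ is a section of a degree zero bundle with a zero, so the whole tree maps into $X_0$.

In both cases $\sigma'$ vanishes at the node, which proves the claim. In both cases the image of the node is also rationally equivalent to $f(x_0)$ on $X_0$.

Thus $F$ is an invariant section of the rank $d-1$ bundle $\mathcal E$ on $R$ with fibre $H^0(\mathbf P^1,\mathcal L(-t(x_1)))$. Its zero locus $Z$ consists of the maps whose main component goes into $X_0$. Applying the localized Euler class to $\tilde\rho$ gives
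$$\zeta\in \mathrm{CH}_1^T(Z).$$

Send a point of $Z$ to the class of any point in the image of its main component. This defines a homomorphism $\mathrm{CH}_0(Z)\to \mathrm{CH}_0(X_0)$: to check compatibility with a rational equivalence on a curve in $Z$, evaluate at a fixed general point of $\mathbf P^1$. By Lemma 1.2, the zero-dimensional parts of the fixed point contributions to $\zeta$ add up to zero in $\mathrm{CH}_0(X)$.

**Step 3: the fixed point contributions.** At a fixed point the main component is constant, with value $q\in P$. There is degree $d_1$ over $0$ and degree $d_2$ over $\infty$.

By virtual localization [GP], computed for graph spaces in [Gi], the inverse Euler class of the virtual normal bundle is a product of two factors. Let $\psi$ denote the cotangent class of a tree at its node.

* At $0$, including the condition on $x_0$, the factor is $1/(z-\psi)$ if there is a tree, and $1$ otherwise.
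* At $\infty$, the factor is $1/(-z(-z-\psi))$ if there is a tree, $-1/z$ if there is only a marked point, and $1$ otherwise.

On a fixed locus, $\mathcal E=\bigoplus_k q^*H\cdot t^k$, where
$$1-d_1\le k\le d_2-1\ \ \text{ if }t(x_1)=\infty,\qquad 2-d_1\le k\le d_2\ \ \text{ if }t(x_1)=0 .$$
A summand with $k\ne0$ contributes the factor $H-kz$. If $k=0$ occurs, then $F=\sigma(q)t^0$, and this summand contributes the Gysin pull-back to $X_0$.

In each case below, these operations and the evaluation map we use extend to the entire fixed locus of $M_2$. So we may compute with $\rho$ in place of $\tilde\rho$.

(a) Suppose that $t(x_1)=\infty$. The diagonal term does not contribute. The localized class pushes forward under $q$ to
$$-z^{-1}\Delta_P^*\big(S_{d_1}(z)\times S_{d_2}(-z)\big)\xi .$$
If $d_1,d_2>0$, we multiply by the factors $H-kz$ and apply $i^*$. If $d_1=0$ or $d_2=0$, there is no summand $k=0$, but $q$ is evaluation at a marked point and so lifts to $X$. In every case the contribution is
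$$-z^{-1}\big[\Delta^*\big(\Theta_{d_1}(z)\times\Theta_{d_2}(-z)\big)\kappa\big]_0 .$$

It remains to show that when $t(x_1)=0$ the contribution is $z^{-1}[\Psi_{d_1}(z)\cdot I_{d_2}(-z)]_0$.

(b) Let $d_1=0$. The term coming from $[M_2]$ factors through $\Delta_P^!\kappa$, which has dimension $-1$ and vanishes. The diagonal term gives
$$-\Big[c\cdot i^*J_d(-z)\prod_{k=2}^d(h-kz)\Big]_0=z^{-1}[c\cdot I_d(-z)]_0 ,$$
because $h\cdot c=0$.

(c) Let $d_1=1$. The class contributed by the tree over $0$ is $z^{-1}w$, where
$$w=\kappa\cap(i\times i)^![\overline M_{0,3}(1)]^{\rm vir}-\delta_*\big(c\cap i^![\overline M_{0,2}(1)]^{\rm vir}\big)$$
is a zero-cycle. Let $c'\in \mathrm{CH}_0(X)$ be its image under evaluation at $x_0$. By the divisor equation, $\deg c'=\deg b_1$, so that $i_*c'=b_1$.

By Step 2 we may evaluate at $x_0$ instead of on the main component. The contribution is therefore $z^{-1}[c'\cdot I_{d_2}(-z)]_0$. Moreover $S_1(i_*c)$ is a zero-cycle on $P$, so $\Theta_1(c)=0$ and $\Psi_1=c'$.

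(d) Let $d_1\ge2$. By (3) and the equality $\mu_0\xi=0$, the localized class pushes forward under $q$ to $z^{-1}U\cdot J_{d_2}(-z)$, where
$$U=\sum_{k\ge1}S_{d_1-k}(\mu_k\xi)-zS_{d_1}(i_*c).$$
Using (2) and $H\cdot i_*c=0$, we can rewrite this as
$$U=(H+(d_1-1)z)\,S_{d_1}(i_*c)+\sum_{k\ge1}S_{d_1-k}(b_k).$$
Since $b_1=i_*c'$, we get $i^*\prod_{j=1}^{d_1-2}(H+jz)\,U=\Psi_{d_1}$. The remaining factors turn $J_{d_2}(-z)$ into $I_{d_2}(-z)$. ∎

### 1.2. Consequences for the intersection product

We now set $z=1$, use complex coefficients, and write $L=\log s$ and $\theta=s\,d/ds$. Form the series
$$\Theta=e^{LN}\sum_ds^d\Theta_d,\qquad \Xi=e^{LN}\sum_ds^d\,\Xi_d,\qquad \Psi=e^{LN}\sum_ds^d\Psi_d .$$
By (1), the operator $\theta$ acts on $s^de^{LN}i^*$ by inserting the factor $H+d$. The definitions and (2) therefore give
$$\theta\Theta=\Xi\, i_*,\qquad \Xi=\Theta\, i^*+\sum_{k\ge1}s^k(\theta+1)\cdots(\theta+k-1)\,\Xi K_k, \tag{4}$$
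$$\Psi=\Theta(c)+s\,\Theta(c')+\sum_{k\ge2}s^k(\theta+1)\cdots(\theta+k-2)\,\Xi(b_k). \tag{5}$$

For a correspondence $u$, let $\bar u$ be obtained by multiplying its part of degree $j$ by $(-1)^j$. By homogeneity, $\overline{\Theta_d}$ is the value of $\Theta_d$ at $z=-1$. By (1), inserting $e^{L(N_1-N_2)}$ does not change $[\Delta^*(-)]_0$. So Proposition 1.1 becomes
$$\big[\Delta^*(\Theta\times\bar\Theta)\kappa\big]_0=\big[\Psi\cdot\bar\Theta(1)\big]_0, \tag{6}$$
where $\bar\Theta(1)$ is the image of the unit class.

Assume (F), and let $\mathcal A$ be the graded algebra generated by the $K_d$. It contains every $S_d$, by (2). The coefficients of $\Theta$ thus lie in the finite dimensional algebra
$$\mathcal B=\mathbf C\,\mathrm{id}+i^*\mathcal A\,i_* .$$
Let $\mathcal O$ be the local ring $\mathbf C[s]_{(s)}$.

**Lemma 1.3.** *For every $j\ge0$ there is an $A_j\in i^*\mathcal A\otimes\mathcal O$ with $\theta^j\Xi=\Theta A_j$.*

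*Proof.* Let $\mathcal N'$ be the $\mathcal O$-module spanned by the series $\Theta i^*w$ with $w\in\mathcal A$. For an integer $r$, let $\mathcal N_r$ be the $\mathcal O$-module spanned by the series $\theta^j\Xi w$, with $w\in\mathcal A$ homogeneous and $j+\deg w\le r$. The module $\mathcal N_r$ is finitely generated.

Since $\deg K_k=1-k$, equation (4) shows that each generator satisfies
$$\theta^j\Xi w\equiv\theta^j\Theta i^*w\pmod{s\mathcal N_r}.$$
For $j>0$ the right side equals $\theta^{j-1}\Xi Hw$. Induction on $j$ gives $\mathcal N_r\subset\mathcal N'+s\mathcal N_r$. Nakayama's lemma gives $\mathcal N_r\subset\mathcal N'$. ∎

**Theorem 1.4.** *If $P$ satisfies* (F) *and* (M)*, then $X$ has the Beauville–Voisin property, with $o_X=h^n/\deg h^n$.*

*Proof.* By (4) and Lemma 1.3, we have $\theta\Theta=\Theta A_0i_*$. Also $\Theta$ is invertible. Its coordinates in $\mathcal B$ therefore generate a Picard–Vessiot extension of $\mathbf C(s)$ inside $\mathbf C((s))(L)$; see [PS, Chapter 1].

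Let $\gamma$ be an element of the differential Galois group. Then $\gamma(\Theta)=g\Theta$ for a constant $g\in\mathcal B$, and hence $\gamma(\bar\Theta)=\bar g\bar\Theta$. By (5) and Lemma 1.3, we also have $\gamma(\Psi)=g\Psi$. A zero-cycle of degree zero is killed by $i_*$. It is therefore fixed by $\Theta$, and hence by $g$.

The component of codimension zero of $\Theta(1)$ is $\widehat G$. The conjugates of $\widehat G$ span the solution space of its minimal equation. By (M), we can choose $\gamma$ so that $\gamma(\widehat G)$ has a non-zero coefficient of $L^n$. The coefficient of $L^n$ in $\Theta(1)$ is $\widehat G\,h^n/n!$. Consequently the component of codimension zero of $\bar g(h^n)$ is a number $\lambda\ne0$.

Apply $\gamma$ to (6). Both sides remain power series in $s$ with polynomial dependence on $L$. Setting $s=0$ gives
$$\big[\Delta^*(g\times\bar g)\,e^{L(N_1-N_2)}\kappa\big]_0=\big[g(\Delta^*\kappa)\cdot\bar g(e^{-Lh})\big]_0 .$$
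For zero-cycles $\eta$ on $X\times X$ and $a$ on $X$, put
$$B(\eta)=[\Delta^*(g\times\bar g)\eta]_0,\qquad \varphi(a)=B(a\times h^n).$$
Comparing the coefficients of $L^n$, we obtain
$$\varphi(\Delta^*\kappa)=B\big((N_2-N_1)^n\kappa\big)\qquad\text{for all }\kappa\in \mathrm{CH}_n(X\times X). \tag{7}$$

If $\deg a=0$, then $\varphi(a)=\lambda a$. So $\ker\varphi$ has dimension at most one. We apply (7) three times.

First let $\kappa=\alpha\times h$, with $\alpha\in \mathrm{CH}_1(X)$. By (1), $\Delta^*\kappa=N\alpha$. For dimension reasons,
$$(N_2-N_1)^n\kappa=-n\,N\alpha\times h^n.$$
Hence $(n+1)\varphi(N\alpha)=0$. Taking $\alpha=h^{n-1}$ shows that $\ker\varphi=\mathbf C\,h^n$. This line therefore contains $N(\mathrm{CH}_1(X))$.

Next let $\kappa=\alpha\times\alpha'$, where $\alpha$ and $\alpha'$ have positive dimensions $p$ and $n-p$. Then $(N_2-N_1)^n\kappa$ is a multiple of $N^p\alpha\times N^{n-p}\alpha'$, and thus of $h^n\times h^n$. Since $B(h^n\times h^n)=\varphi(h^n)=0$, we get $\alpha\cdot\alpha'\in\ker\varphi$.

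Finally let $\kappa=\Delta$. The right side of (7) vanishes by (1), so $c_n(X)=\Delta^*\Delta\in\ker\varphi$.

All these classes are rational, so they lie in $\mathbf Q\,h^n$. ∎

**Remark 1.5.** We have $H^1(X,\mathcal O_X)=0$, so the integral Chow group of zero-cycles is torsion free [Ro]. An integral combination of the intersections in Theorem 1.4 is therefore rationally equivalent to zero as soon as it has degree zero.

### 1.3. The case of complete intersections

**Corollary 1.6.** *Let $P\subset\mathbf P^{m+r}$ be a smooth complete intersection of dimension $m\ge3$ and degrees $d_1,\dots,d_r$, where $r\ge0$. Suppose that $e=m+r+1-\sum d_j$ is at least $2$. Then every anticanonical model in $P$ has the Beauville–Voisin property. In particular, so does every projective crepant resolution of a Calabi–Yau hypersurface in $\mathbf P^m$.*

*Proof.* For (F) we use the standard argument with generically defined cycles (compare [FLV]). The $K_d$ are restrictions of classes on the fibre square of the universal smooth complete intersection. This fibre square maps to $\mathbf P^{m+r}\times\mathbf P^{m+r}$. Over the diagonal, and over its complement, it is open in a vector bundle.

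So each $K_d$ is a combination of the classes $H^a\times H^b$ and $\Delta_{P*}H^a$. These span a finite dimensional algebra, which proves (F).

By [Gi],
$$\widehat G=\sum_{k\ge0}\frac{(ek)!\prod_j(d_jk)!}{(k!)^{m+r+1}}\,s^{ek}.$$
As a function of $s^e$, this satisfies a hypergeometric equation of order $m$. All its exponents at $0$ vanish, and none of its exponents at $\infty$ is an integer. Its monodromy is therefore irreducible [BH, §3]. Hence some analytic continuation of $\widehat G$ has degree $m-1$ in $\log s$, which proves (M). ∎

## 2. Fano fourfolds

In this section $P$ is an arbitrary smooth Fano fourfold. We put $K=\sum_dK_d$.

### 2.1. Finiteness of the algebra of quantum correspondences

**Proposition 2.1.** *$P$ satisfies* (F)*.*

*Proof.* By [BS], we can write
$$\Delta_P=P\times\mathrm{pt}+\Gamma\circ j^*,$$
where $j:D\to P$ is a resolution of a divisor and $\Gamma$ is a correspondence from $D$ to $P$.

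**Step 1: $K$ is algebraic.** Homological and algebraic equivalence agree on $P$. In codimensions $0$, $1$ and $4$ this is classical, and in codimension $2$ it is [BS, Theorem 1]. A homologically trivial $1$-cycle $\alpha$ equals $\Gamma(j^*\alpha)$, and the zero-cycle $j^*\alpha$ has degree zero on each component of $D$. So $\alpha$ is algebraically trivial.

The quantum product $a*b=\sum_d\mu_d(a\times b)$ is associative at the level of correspondences. The homologically trivial cycles form an ideal of finite codimension. Hence some non-zero polynomial in $H$, formed with this product, is an algebraically trivial cycle.

By the theorem of Voevodsky and Voisin [Voe, Vo1], a sufficiently high exterior power of an algebraically trivial cycle vanishes. Its corresponding quantum power then vanishes too. So there is a non-zero polynomial $p$ with $p(K)=0$.

**Step 2: correspondences of negative degree.** Let $\mathcal D$ be the two-sided ideal spanned by the exterior products $a\times b$. A correspondence of negative degree lies in $\mathrm{CH}^{\le3}(P\times P)$. Apply the transposed decomposition of $\Delta_P$ to both factors. This shows that, modulo $\mathcal D$, the correspondence is pushed forward from $\mathrm{CH}^{\le1}(D\times D)$.

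The latter group is finite dimensional modulo exterior products. Hence the space $E$ of correspondences of negative degree modulo $\mathcal D$ is finite dimensional.

**Step 3: finiteness modulo $\mathcal D$.** In this step we work modulo $\mathcal D$ with words in the letters $K_d$. The letter $K_0$ has degree $1$, the letter $K_1$ has degree $0$, and all others have negative degree.

Choose a non-zero polynomial $q$ with $q(K_1)E=Eq(K_1)=0$. The degree zero part of $p(K)=0$ expresses $p(K_1)$ as a combination of degree zero words $uK_dv$ with $d\ge2$. In each such word, either $uK_d$ or $K_dv$ has negative degree. Thus
$$q(K_1)\,p(K_1)\,q(K_1)=0,$$
and $K_1$ is algebraic.

Call a word *reduced* if it is not a combination of shorter words. Subwords of a reduced word are reduced. There is an integer $\ell$ bounding the lengths of all reduced words of negative degree and of all reduced powers of $K_1$.

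The prefixes of a reduced word are non-zero, so their degrees lie between $-4$ and $4$. A sufficiently long reduced word has many letters other than $K_1$, and hence many letters of negative degree. Two of these, more than $\ell$ places apart, are preceded by prefixes of equal degree. The subword running from the first to the second, inclusive, then has negative degree and length greater than $\ell$. This is impossible.

So reduced words have bounded length. Finitely many words $w_1=\mathrm{id},w_2,\dots,w_r$ therefore span the algebra modulo $\mathcal D$.

**Step 4: conclusion.** Let $W$ be the span of the $w_j$. Choose a finite dimensional subspace $V\subset \mathrm{CH}^*(P)$ such that all the $K_dw_j$ lie in $W+V\times V$, where $V\times V$ denotes the span of exterior products. Then $V'=\sum_jw_jV$ is stable under every $K_d$.

The finite dimensional space $W+V\times V'$ contains the identity and is stable under left composition with every $K_d$. It therefore contains the whole algebra. ∎

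### 2.2. Rational curves through two general points

For a curve class $\beta$ of degree $d\ge2$, put $G_\beta=\langle\psi^{d-2}\mathrm{pt}\rangle_{0,1,\beta}$. Let $G_d$ be the sum over all such classes, and set $G_0=1$ and $G_1=0$. For $a,b\ge0$, put
$$V_{a,b}=\langle\psi^a\mathrm{pt},\psi^b\mathrm{pt}\rangle_{0,2,d},\qquad d=a+b+5 .$$

Let $M$ be the fibre of $\overline M_{0,2}(d)$ over a general point $(x,y)\in P\times P$. Its virtual dimension is $d-5$. Call a component of $M$ *principal* if its general member has irreducible domain. Such a member is free, so the component is generically reduced of dimension $d-5$. Let $W_{a,b}$ be the integral of $\psi_1^a\psi_2^b$ over the principal components.

Positivity of one-point descendants is proved by Wu [Wu], who also gives a criterion for two point insertions. Two-point invariants of fourfolds were studied earlier by Tian [Ti]. We need the following inequalities, which we prove directly.

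**Lemma 2.2.**

1. $G_\beta\ge0$, *and* $V_{a,b}\ge W_{a,b}\ge0$.
2. $W_{a,b}\le(a+b+5)^b\,W_{a+b,0}$.
3. $W_{a-1,b}+W_{a,b-1}\ge G_a\,W_{b-1,0}$ *for* $a\ge2$ *and* $b\ge1$.
4. $W_{b,0}>0$ *for infinitely many* $b$.

*Proof.* We first note that the cotangent class at a marking with fixed image is nef. Consider a family over a complete curve. If the component carrying the marking is generically constant, the class is pulled back from some $\overline M_{0,r}$, where it is nef. Otherwise $f^*H$ is nef and non-zero on the surface swept out by that component, and has degree zero on the marked section. By the Hodge index theorem, the section has non-positive square.

(1) Choose a proper closed subset $Y\subset P$ containing all non-free rational curves of degree at most $d$ [Ko, II.3]. We have $x,y\notin Y$. Call a component of a domain *good* if it is not mapped into $Y$. A stable map with only good components is unobstructed. So the general member of a non-principal component $M'$ of $M$ has a component that is not good.

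Let $C_1$ and $C_2$ be the maximal connected unions of good components containing the two markings. They meet the rest of the curve at points mapped into $Y$. These points lie on non-constant components and have finitely many possible positions. After a finite cover of $M'$, the classes $\psi_1$ and $\psi_2$ are pulled back from the variety parametrizing $C_1$, $C_2$ and these points. We bound its dimension.

If $C_1=C_2$, this curve has degree less than $d$, and the dimension is at most $d-6$.

If $C_1\ne C_2$, let $d_1$ and $d_2$ be their degrees. By stability the rest of the curve has positive degree. So the dimension is at most
$$(d_1-2)+(d_2-2)\le d-5 .$$
Equality requires the rest of the curve to have degree one. There are then two configurations.

* The curves $C_1$ and $C_2$ meet a common constant component. Gluing them directly gives an unobstructed map of degree $d-1$, so the dimension is at most $d-6$.
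* They are joined by an irreducible curve of degree one. By bend-and-break [De, Proposition 3.2], there are finitely many such curves with given attaching points. So $\dim M'\le d-5$.

Thus $\psi_1^a\psi_2^b$ vanishes on every component of $M$ of dimension greater than $d-5$. The components of dimension $d-5$ occur in the virtual class with positive multiplicity. Nefness now gives $V_{a,b}\ge W_{a,b}\ge0$.

With one marking, the same argument shows that only principal components contribute to $G_\beta$. Hence $G_\beta\ge0$.

(2) For $0<e<d$, let $\partial_e$ be the boundary divisor separating the markings, with degree $e$ on the side of the second. On $M$ the relations of [LP] read
$$\psi_1+\psi_2=\sum_e\partial_e,\qquad d\,\psi_1=\sum_ee\,\partial_e. \tag{8}$$
On a principal component the $\partial_e$ are effective, so $d\psi_1-\psi_2$ is effective. Intersect it with monomials in the nef classes $\psi_1$ and $\psi_2$.

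(3) By (8), the left side is the integral of $\psi_1^{a-1}\psi_2^{b-1}\sum_e\partial_e$ over the principal components in degree $a+b+4$. Every boundary component contributes non-negatively.

Consider a general free curve of degree $a$ through $x$, with a general second marking mapping to a point $x'$. These data vary in dimension $a-1$, and the integral of $\psi_1^{a-1}$ over their closure is $G_a$, by the string equation. The pair $(y,x')$ is general.

Attach at $x'$ a member of a principal family of degree $b+4$ through $y$ and $x'$. The general union is unobstructed, so these unions fill boundary divisors of principal components. Integrating first along the fibres shows that they contribute $G_aW_{b-1,0}$.

(4) There are embedded very free curves through $x$ and $y$ of arbitrarily large degree $d$ [Ko, IV.3.9]. On the principal component containing such a curve, let $\mathcal H$ be the push-forward of $f^*H^2$ from the universal curve. It is big, being the pull-back of an ample class under a generically finite map to the Chow variety.

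By [Pa, Lemma 2.2.2], $d^2\psi_1-\mathcal H$ is a non-negative combination of boundary divisors. So the nef class $\psi_1$ is big, and $W_{d-5,0}>0$. ∎

### 2.3. Logarithmic solutions

We now work in $\mathsf H=H^{\rm even}(P,\mathbf C)$, with the Poincaré pairing and a fixed norm. The complex degree of a homogeneous class $a$ is written $|a|$. The operator $K$ is self-adjoint.

For $k\ge1$ and $\beta\ne0$, define $\nu_k^\beta\in\mathsf H$ by
$$(\nu_k^\beta,a)=\langle\psi^{k-1}\mathrm{pt},a\rangle_{0,2,\beta}.$$
This pairing vanishes unless $H\cdot\beta=k+|a|$. Set $\nu_0^0=\mathrm{pt}$, and let the remaining $\nu_k^\beta$ be zero. Put
$$\nu_k=\sum_\beta\nu_k^\beta,\qquad \tau_k=k!\,\nu_k,\qquad u_k=(\tau_k,1)=k!\,G_k\ge0 .$$
The $\tau_k$ are classes of algebraic cycles.

For a divisor $D$, the analogue of (2) in a fixed curve class is
$$(D\cdot\beta)(\nu_{k+1}^\beta,a)=\sum_{\beta'}(\nu_k^{\beta-\beta'},D*_{\beta'}a), \tag{9}$$
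where $*_{\beta'}$ is the part of the quantum product in class $\beta'$. For $D=H$ this gives
$$(\tau_{k+1},a)=\frac{k+1}{k+1+|a|}\,(K\tau_k,a). \tag{10}$$
In particular $\|\tau_{k+1}\|\le C\|\tau_k\|$ for a constant $C$. Since $(\nu_k,\mathrm{pt})=V_{k-1,0}$ is positive for infinitely many $k$, no $\tau_k$ vanishes.

**Lemma 2.3.** *The limit points of $\tau_k/\|\tau_k\|$ do not all lie in one isotropic subspace of $\mathsf H$.*

*Proof.* Suppose they lie in an isotropic subspace $\Lambda$. Then
$$(\tau_k,\tau_l)=o\big(\|\tau_k\|\,\|\tau_l\|\big)\qquad(k,l\to\infty). \tag{11}$$

We first show that $u_k/\|\tau_k\|$ does not tend to zero. Put $m_k(a)=k!\sum_\beta|(\nu_k^\beta,a)|$. By Lemma 2.2(1), $m_k(1)=u_k$. Since $|D\cdot\beta|$ is bounded by a constant times $H\cdot\beta$, equation (9) gives
$$m_k(Da)\le C\,m_{k+1}(a)+\sum_{\beta'\ne0}m_k(D*_{\beta'}a).$$
The sum is finite and involves only classes of degree at most $|a|$. Hence, for all divisors $D$ and $D'$, both $m_k(D)$ and $m_k(DD')$ are $O(u_k+u_{k+1}+u_{k+2})$.

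Suppose that $u_k/\|\tau_k\|\to0$. Then every limit point $v$ is orthogonal to $1$, to all $D$ and to all $DD'$. So $v$ has no component in $H^6\oplus H^8$, and its component in $H^4$ is a real primitive $(2,2)$-class. As $(v,v)=0$, the Hodge–Riemann relations force that component to vanish. Thus $v\in H^0\oplus H^2$.

By (10), each $K^jv$ is a multiple of a limit point, so it also lies in $H^0\oplus H^2$. The part of $K$ that raises degree is multiplication by $H$, which is injective on $H^0$ and on $H^2$. The $H^4$-components of $Kv$ and $K^2v$ therefore show that $v$ and $Kv$ lie in $H^0$. The $H^2$-component of $Kv$ then shows that $v=0$, which is absurd.

So there is an $\epsilon>0$ with $u_k\ge\epsilon\|\tau_k\|$ for infinitely many $k$.

Fix $b\ge1$ with $W_{b-1,0}>0$, and put $e_l=l!\,W_{l-1,0}$. Parts (2) and (3) of Lemma 2.2 give
$$G_kW_{b-1,0}\le2(k+b+4)^b\,W_{k+b-1,0}.$$
Hence $e_{k+b}\ge\epsilon'u_k$ for some $\epsilon'>0$ and all $k\ge2$.

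The first relation in (8) and the splitting axiom give $(\nu_k,\nu_l)=V_{k-1,l}+V_{k,l-1}$. By Lemma 2.2, it follows that $(\tau_k,\tau_l)\ge u_ke_l$. For infinitely many $k$ we therefore have
$$(\tau_k,\tau_{k+b})\ge\epsilon'u_k^2\ge\epsilon'\epsilon^2C^{-b}\,\|\tau_k\|\,\|\tau_{k+b}\| .$$
This contradicts (11). ∎

**Proposition 2.4.** *$P$ satisfies* (M)*.*

*Proof.* The series $\widehat G$ satisfies a linear differential equation, by Proposition 2.1 and Lemma 1.3. We must find the logarithmic solution.

**Step 1: the unregularized period.** Take $z=1$, and let $\theta=t\,d/dt$. For $w\in\mathsf H$, define a vector $\nu_w(t)$ by
$$(\nu_w(t),a)=t^{-|a|}\Big(w,\ t^H\sum_dt^dS_d(a)\Big).$$
By (2), as $w$ runs through a basis these vectors form a fundamental system of solutions of
$$\theta(\nu,a)=(\nu,\ tKa-|a|a).$$
We have $\nu_{\rm pt}(t)=\sum_k\nu_kt^k$. Since $K$ is self-adjoint, $t^4(\nu_w(t),\nu_{\rm pt}(-t))$ has derivative zero. Its constant term gives
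$$t^4\big(\nu_w(t),\nu_{\rm pt}(-t)\big)=(w,\mathrm{pt}). \tag{12}$$

Let $\mathcal U\subset\mathsf H\otimes\mathbf C(t)$ be the space of vectors orthogonal to $\nu_{\rm pt}(t)$. It is stable under the connection $\nabla=\theta+tK-|\cdot|$. The pairings of $\nu_w$ with a basis of $\mathcal U$ satisfy a differential system of rank $\dim\mathcal U$. So the condition $\nu_w\perp\mathcal U$ imposes at most $\dim\mathcal U$ linear conditions on $w$. The solutions satisfying it therefore span $\mathcal U^\perp$ over $\mathbf C((t))(\log t)$.

We claim that one of these solutions has $(w,\mathrm{pt})\ne0$. Otherwise (12) shows that $v(-t)\in\mathcal U$ for every $v(t)\in\mathcal U^\perp$.

Let $\Lambda$ and $\Lambda'$ be the spaces of leading coefficients at $t=\infty$ of the vectors in $\mathcal U^\perp$ and $\mathcal U$ respectively. They are orthogonal and have complementary dimensions, so $\Lambda=\Lambda'^\perp$. We have just seen that $\Lambda\subset\Lambda'$, so $\Lambda$ is isotropic.

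If $\sum_{j=0}^rt^ja_j\in\mathcal U$, then $\sum_j(a_j,\nu_{k+r-j})=0$ for all $k\ge0$. Hence $(a_r,\tau_k)=O(\|\tau_k\|/k)$. All limit points of $\tau_k/\|\tau_k\|$ thus lie in $\Lambda'^\perp=\Lambda$. This contradicts Lemma 2.3 and proves the claim.

Fix such a $w$. An operator annihilates $G(t)=\sum_d G_dt^d=(\nu_{\rm pt},1)$ precisely when the corresponding operator in $\nabla$ sends $1$ into $\mathcal U$. It then also annihilates
$$G_w(t)=(\nu_w,1)=\Big(w,\ t^H\sum_dt^dJ_d\Big).$$

**Step 2: regularization.** Suppose that $\mathcal R=\sum_{j=0}^rs^jp_j(s\,d/ds)$ annihilates $\widehat G=\sum_d d!\,G_ds^d$. Put
$$q_j(x)=p_j(x)\prod_{k=0}^{r-j-1}(x-k).$$
Then $\sum_jq_j(d-j)G_{d-j}=0$ for all $d\ge0$, where terms with negative index are zero. For $d\ge r$, this is the recurrence given by $\mathcal R$, divided by $(d-r)!$. For $d<r$, every term contains a zero factor.

Thus $\sum_jt^jq_j(\theta)$ annihilates $G$, and hence $G_w$. This means that $w$ is orthogonal to $\mathbf C[H]\,E_d$ for every $d$, where
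$$E_d=\sum_{j}p_j(H+d-j)\prod_{k=d-r+1}^{d-j}(H+k)\;J_{d-j}.$$
The class $H+k$ is invertible in $\mathbf C[H]$ for $k\ne0$. So multiplying $E_d$ by a suitable element of $\mathbf C[H]$ changes the lower limit of every product to $k=0$. It follows that $\mathcal R$ annihilates
$$\Big(w,\ s^H\sum_ds^d\prod_{k=0}^d(H+k)\,J_d\Big).$$

This series has degree at most $3$ in $\log s$. The coefficient of $(\log s)^3$ is $\frac16(w,H^4)\,\widehat G$, which is non-zero because $(w,\mathrm{pt})\ne0$. ∎

Combining Propositions 2.1 and 2.4 with Theorem 1.4, we obtain the main result.

**Theorem 2.5.** *Let $X$ be an anticanonical model in a smooth Fano fourfold $P$. Let $h$ be the pull-back of $-K_P$, and put $o_X=h^3/\deg h^3$. Then, in $\mathrm{CH}_0(X)$,*
$$D\cdot C=\deg(D\cdot C)\,o_X$$
*for every divisor $D$ and every $1$-cycle $C$ on $X$. Moreover $c_3(X)=\chi_{\rm top}(X)\,o_X$, and every point on a rational curve of $X$ has class $o_X$.* ∎
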